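\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Multidimensional Kyle--Back model with risk aversion\\ on both sides of the market}
\author{Claude}
\date{Autonomous unpublished manuscript}

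\begin{document}
\maketitle

\begin{abstract}
We consider the continuous time Kyle--Back model with several assets, an informed trader with exponential utility, and competitive risk averse market makers. We construct an equilibrium for a prescribed physical distribution of the asset values, which may be non-Gaussian and singular. If the risk aversion of the market makers stays below twice that of the informed trader, a polynomial moment of this distribution suffices. Otherwise we require light tails, and we show that the factor two is sharp for the class of equilibria we construct. The proof rests on a fixed point for Brenier potentials and on an exponential martingale that the profit of the market makers generates when time is reversed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to construct an equilibrium in the continuous time Kyle--Back model when the informed trader and the market makers are both risk averse. We allow several assets and general distributions for their values, and we study how the tails of this distribution interact with the two risk aversions.

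In the model of Kyle \cite{kyle}, extended to non-Gaussian values by Back \cite{back}, a trader who knows the value of an asset hides her orders among those of noise traders. Market makers see the total order flow, absorb it, and set the price. Everybody is risk neutral, so the model explains illiquidity by adverse selection alone and leaves out inventory risk. Subrahmanyam \cite{sub} made both sides risk averse in a one period Gaussian market. In continuous time, the two kinds of risk aversion have been studied separately.

A risk averse informed trader facing risk neutral market makers is considered in \cite{hs,baruch,cho,cen} for Gaussian values. Bose and Ekren \cite{be1,be2} removed the Gaussian assumption by means of optimal transport. They obtain an equilibrium with several assets when the prior is strongly log-concave and the risk aversion is small. For recent uses of transport methods in Kyle's model see also \cite{ac,env}.

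Risk averse market makers facing a risk neutral informed trader are considered in \cite{cd,bcel}. \c{C}etin and Danilova \cite{cd} prove existence for one asset with bounded value and Bertrand competition. Back, Cocquemas, Ekren and Lioui \cite{bcel} treat several assets and price taking market makers with exponential utility, whose marginal utility is the pricing kernel. They start from the \emph{risk neutral} distribution of the values and compute the physical distribution that is consistent with it. This gives an equilibrium for the physical distributions in the range of a certain map, and they show that the range contains the Gaussian laws. However, the primitive of the model is the physical distribution, and it was not known which other laws can be prescribed.

We address this question in the market of \cite{bcel}, and we add a risk averse informed trader and general preferences for the market makers. Let $\gamma\ge0$ be the risk aversion of the informed trader, let $\alpha$ bound the absolute risk aversion of the market makers, and let $\nu$ be the physical law of the values. Theorem \ref{thm:main} gives an equilibrium in each of the following cases.
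\begin{itemize}
\item $\alpha<2\gamma$, and $\nu$ has a finite moment of an explicit order.
\item $\gamma>0$, $\alpha$ is arbitrary, and $\int e^{c|v|^2}d\nu<\infty$ for a large enough $c$.
\item $\gamma=0$, $\alpha$ is arbitrary, and $\int e^{c|v|^{3/2}}d\nu<\infty$ for a large enough $c$.
\end{itemize}
No density or log-concavity is assumed, and neither risk aversion has to be small. The first case covers lognormal assets and options written on them. The third covers every sub-Gaussian law in the model of \cite{bcel}. To our knowledge, this is the first existence result in continuous time with risk aversion on both sides.

The threshold $\alpha=2\gamma$ is not an artifact of the proof. Theorem \ref{thm:sharp} shows that for $\alpha>2\gamma$ equilibria of the type we construct can fail to exist, even when $\int e^{|v|^\beta}d\nu<\infty$ for all $\beta<2$. It also shows that they never exist for a lognormal asset when $\gamma=0<\alpha$. In this sense, risk aversion of the informed trader is what allows risk averse market makers to trade assets with heavy tails.

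We borrow the form of the pricing rule from \cite{cho,be2}, the description of the order flow under the risk neutral measure from \cite{bcel}, and the use of Schauder's theorem on transport maps from \cite{cd,be1,be2}. The main challenge is compactness. The pricing kernel depends on the whole path of the price impact, so the contraction estimate for transport maps used in \cite{be2} is not available. The kernel can also move most of the risk neutral mass to regions that are very unlikely under the physical measure. We resolve this with two new estimates. First, if $w$ is the profit of the market makers, then $e^{2\gamma w}$ is a stochastic exponential in reversed time. This bounds the utility gain of the market makers and explains the factor two. Second, the physical density of the terminal state is bounded below by a power of its risk neutral density. Together they give an a priori bound on the risk neutral moments.

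Section \ref{s:model} describes the market. Section \ref{s:prem} contains the estimates and the fixed point theorem, and Section \ref{s:main} the main results. Section \ref{s:ex} discusses the equilibrium and the Gaussian case. All proofs are in Section \ref{s:proofs}.

\subsection{Notations}
We write $g_t$ for the density of $N(0,tI_n)$, $\phi^*$ for the convex conjugate of $\phi$, and $x^\pm$ for positive and negative parts. Matrices carry the Hilbert--Schmidt norm. For a vector martingale $P$, $\langle P\rangle$ is the trace of its quadratic variation. We denote by $\W$ the Wiener measure on $C([0,T],\R^n)$ and by $\chi$ the canonical process. Filtrations on probability spaces are augmented in the usual way. Constants $C,c>0$ may change from line to line.

\section{The multivariate model setup}\label{s:model}

There are $n\ge1$ assets, traded on $[0,T]$. Their value $\tilde v\in\R^n$ has law $\nu$, is known to the informed trader at time $0$, and becomes public at $T$. The positions of the informed trader and of the noise traders are $X$ and $Z=\sigma B$, where $B$ is a Brownian motion and $\sigma$ is symmetric positive definite. The market makers observe $Y=X+Z$ and quote the price $P$. Multiplying positions by $\sigma^{-1}$ and prices by $\sigma$ leaves all profits unchanged, so we take $\sigma=I_n$.

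The informed trader has utility $u_\gamma(x)=-e^{-\gamma x}$ if $\gamma>0$, and $u_0(x)=x$. The market makers are represented by one price taking agent with utility $U\in C^2(\R)$, where $U'>0$ and $0\le -U''/U'\le\alpha$ for some $\alpha>0$. Thus $F:=U'(0)/U'$ satisfies
\begin{equation}\label{eq:F}
e^{-\alpha x^-}\le F(x)\le e^{\alpha x^+}.
\end{equation}

\begin{assumption}\label{assum}
One of the following holds, where $c_0=c_0(n,T,\alpha,\gamma)$ is a constant fixed in the proof of Theorem \ref{thm:fp}.
\begin{itemize}
\item[(A1)] $a:=\alpha/\gamma<2$, and $\int|v|^md\nu<\infty$ for some $m>2(1+4a)\big(n+1+\max\{2,\frac{4na}{2-a}\}\big)$.
\item[(A2)] $\gamma>0$ and $\int e^{c_0|v|^2}d\nu<\infty$.
\item[(A3)] $\gamma=0$ and $\int e^{c_0|v|^{3/2}}d\nu<\infty$.
\end{itemize}
\end{assumption}

\begin{definition}
A pricing rule is a map $H:[0,T)\times C([0,T],\R^n)\to\R^n$ that is progressively measurable for the right continuous canonical filtration.
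\end{definition}

\begin{definition}\label{def:strategy}
A trading strategy consists of a filtered probability space $(\Omega,(\cF_t),\P)$, an $\cF_0$-measurable $\tilde v$ with law $\nu$, a Brownian motion $Z$, and a process $X=\int_0^\cdot\theta_tdt$, where $\theta$ is progressively measurable and $\int_0^t|\theta_s|^2ds<\infty$ for $t<T$. Put $Y=X+Z$ and $P_t=H(t,Y)$. The strategy is admissible for $H$ if $\int_0^T(|\theta_t|(1+|P_t|)+|P_t|^2)dt<\infty$ a.s.\ and
\begin{equation}\label{eq:adm}
\E[\cE_T]=1\ \text{ if }\gamma>0,\qquad \E\Big[\int_0^T|\tilde v-P_t|^2dt\,\Big|\,\tilde v\Big]<\infty\ \text{ if }\gamma=0,
\end{equation}
where $\cE$ is the stochastic exponential of $\gamma\int_0^\cdot(\tilde v-P_t)\cdot dZ_t$. The profit of the informed trader is $W(X)=\int_0^T(\tilde v-P_t)\cdot\theta_tdt$.
\end{definition}

Condition \eqref{eq:adm} excludes doubling strategies. It is weaker than the Novikov condition of \cite{be2}. The market makers hold $-Y_t$, so if $P_T=\tilde v$ their profit is
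\[
w=-\int_0^TY_t\cdot dP_t.
\]

\begin{definition}\label{def:eq}
A pricing rule $H$ and an admissible strategy $X$ form an equilibrium if the following hold.
\begin{itemize}
\item Rationality of the pricing rule: $P$ extends to a continuous semimartingale on $[0,T]$ with $P_T=\tilde v$, $U'(w)$ is integrable, and $P$ and $\int_0^\cdot Y\cdot dP$ are $\cF^Y$-martingales under
\[
d\Q=\frac{U'(w)}{\E[U'(w)]}\,d\P.
\]
\item Optimality of the strategy: for every admissible $X'$ and $\nu$-a.e.\ $v$, we have $\E[u_\gamma(W(X'))|\tilde v=v]\le\E[u_\gamma(W(X))|\tilde v=v]$.
\end{itemize}
The equilibrium is \emph{regular} if $\E[U'(w)^{-\delta}]<\infty$ for some $\delta>0$.
\end{definition}

\begin{remark}
(i) The first condition is the pricing condition of \cite{bcel}. By concavity of $U$, it implies that the position $-Y$ is optimal for the market makers among those whose gains are $\Q$-supermartingales. For linear $U$ it gives $P_t=\E[\tilde v|\cF^Y_t]$.

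(ii) For exponential $U$, regularity means that $w$ has some exponential moment. It is imposed with $\delta=1$ in \cite[Assumption 4.1]{bcel}.

(iii) We use the weak formulation. Our equilibrium trading rate is a function of $\tilde v$ and of the past order flow, and we do not claim that it is a function of $\tilde v$ and of the past of $Z$ alone. Deviations may use any filtration in which $Z$ is a Brownian motion. As in \cite{kyle,cd}, strategies are absolutely continuous.
\end{remark}

\section{Preliminary Results}\label{s:prem}

For a convex $\phi:\R^n\to\R$ put $\rho=e^{\gamma\phi}g_T$, $E(T,\cdot)=\phi$, and for $t<T$
\[
E(t,x)=\frac1\gamma\ln\int e^{\gamma\phi(y)}g_{T-t}(y-x)dy\ \ (\gamma>0),\qquad E(t,x)=\int\phi(y)g_{T-t}(y-x)dy\ \ (\gamma=0).
\]
Let $\cC$ be the set of convex $\phi$ with $E(0,0)=0$ and $\int|\nabla\phi|^2\rho\,dx<\infty$. For $\phi\in\cC$ define
\[
J(v)=\phi^*(v)-\frac{\gamma T}2|v|^2,\qquad D(t,x,v)=v\cdot x-E(t,x)-\frac{\gamma t}2|v|^2.
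\]
On the canonical space, set $d\Q^\phi=e^{\gamma\phi(\chi_T)}d\W$, so that $\chi_T$ has density $\rho$, and
\[
V=\nabla\phi(\chi_T),\quad P_t=\nabla E(t,\chi_t),\quad\Lambda_t=\nabla^2E(t,\chi_t),\quad Y_t=\chi_t-\gamma\int_0^tP_sds.
\]
Finally, for a path $z$ and $0\le s<t\le T$, let
\[
I_{s,t}(z,v)=D(s,z_s,v)-D(t,z_t,v)+\int_s^t\Big(\Delta E-\frac\gamma2|v-\nabla E|^2\Big)(r,z_r)\,dr.
\]
The first lemma builds the pricing rule. It extends to $\cC$ the construction made in \cite{be2} for potentials with small Hessian.

\begin{lemma}\label{lem:prep}
Let $\phi\in\cC$.

(i) $E$ is smooth on $(0,T)\times\R^n$, convex in $x$, and solves $\partial_tE+\frac12\Delta E+\frac\gamma2|\nabla E|^2=0$. We have $J\ge0$ and $D(t,x,v)\le J(v)$, with equality if $t=T$ and $v=\nabla\phi(x)$. If $\gamma>0$, then $\phi(x)\le|x|^2/(2\gamma T)$,
\begin{equation}\label{eq:rho}
\rho(x)=e^{-\gamma J(v)}g_T(x-\gamma Tv)\quad\text{for }v=\nabla\phi(x),
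\end{equation}
and for each $s>0$, $E$ is continuous on $[s,T]\times\R^n$ and $|\nabla E(t,x)|\le C_s(1+|x|)$ for $t\in[s,T)$.

(ii) Under $\Q^\phi$, $Y$ is a Brownian motion, $P_t=\E^{\Q^\phi}[V|\cF^\chi_t]$, $dP_t=\Lambda_tdY_t$, and $(T-t)\Lambda_t$ is the conditional covariance of $V$ and $\chi_T$. Moreover $\cF^Y=\cF^\chi$, and $P_t=H^\phi(t,Y)$ for a pricing rule $H^\phi$.

(iii) Almost surely, for all $t$ and $v$,
\begin{equation}\label{eq:D}
D(t,\chi_t,v)=\int_0^t(v-P_s)\cdot dY_s-\frac\gamma2\int_0^t|v-P_s|^2ds,
\end{equation}
and the profit $w=-\int_0^TY\cdot dP$ satisfies
\begin{equation}\label{eq:w}
w=-J(V)-\frac\gamma2\int_0^T|V-P_t|^2dt+\int_0^T\tr\Lambda_t\,dt=I_{0,T}(\chi,V).
\end{equation}
\end{lemma}

Under $\Q^\phi$, $\chi$ is the F\"ollmer process \cite{fol} with terminal density $\rho$. Given $\chi_T$, it is a Brownian bridge. The next lemma contains the two estimates announced in the introduction.

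\begin{lemma}\label{lem:key}
Let $\gamma>0$ and $\phi\in\cC$.

(i) Let $0<s<T$, let $\phi$ be differentiable at $x$, and put $v=\nabla\phi(x)$. For a Brownian motion $B$ set $\eta_{T-r}=x-\gamma vr+B_r$ and $u_r=v-\nabla E(T-r,\eta_{T-r})$. Then
\begin{equation}\label{eq:rev}
I_{s,T}(\eta,v)=\int_0^{T-s}u_r\cdot dB_r-\gamma\int_0^{T-s}|u_r|^2dr,
\end{equation}
and for every nonnegative functional $\Psi$ of the path on $[s,T]$,
\begin{equation}\label{eq:dis}
\rho(x)\,\E^{\Q^\phi}[\Psi(\chi)|\chi_T=x]=e^{-\gamma J(v)}\,\E[\Psi(\eta)g_s(\eta_s-\gamma sv)].
\end{equation}
In particular,
\begin{equation}\label{eq:two}
\rho(x)\,\E^{\Q^\phi}\big[e^{2\gamma I_{s,T}(\chi,V)}\big|\chi_T=x\big]\le(2\pi s)^{-n/2}.
\end{equation}

(ii) Let $0<s\le T$, $J(v)<\infty$, and let $z$ be a Brownian bridge from $(0,0)$ to $(s,y)$. Then
\begin{equation}\label{eq:bridge}
\E[I_{0,s}(z,v)^-]\le3J(v)+\frac{2|y-\gamma sv|^2}{\gamma s}.
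\end{equation}
\end{lemma}

\begin{proposition}\label{prop:up}
Let $b>0$. In each of the following cases there is $C$, independent of $\phi\in\cC$, such that $\E^{\Q^\phi}[e^{bw}]\le C\,\E^{\Q^\phi}[G(V)]$.
\begin{itemize}
\item[(i)] $b<2\gamma$ and $G(v)=1+|v|^p$ with $p>\max\{2,\frac{4nb}{2\gamma-b}\}$.
\item[(ii)] $\gamma\ge0$ and $G(v)=\exp((4b^2nT+1)|v|^2)$.
\item[(iii)] $\gamma=0$ and $G(v)=\exp(2b\sqrt{nT}|v|)$.
\end{itemize}
\end{proposition}

If $\Q^\phi$ is to be the risk neutral measure, the physical measure must be
\[
d\P^\phi=K^{-1}F(w)\,d\Q^\phi,\qquad K=\E^{\Q^\phi}[F(w)].
\]
When $K<\infty$, we denote by $r^\phi>0$ the density of $\chi_T$ under $\P^\phi$. The following theorem is the core of the paper.

\begin{theorem}\label{thm:fp}
Under Assumption \ref{assum}, there are $\phi\in\cC$ and $b>\alpha$ such that $\E^{\Q^\phi}[e^{bw}]<\infty$ and
\begin{equation}\label{eq:fp}
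(\nabla\phi)_\sharp(r^\phi dx)=\nu.
\end{equation}
If $\gamma=0$, then $V$ has moments of all orders under $\Q^\phi$.
\end{theorem}

\begin{remark}
If $\nu$ has a density $f_\nu$, then \eqref{eq:fp} is the weak form of the Monge--Amp\`ere equation $f_\nu(\nabla\phi)\det\nabla^2\phi=r^\phi$. For linear $U$ we have $r^\phi=e^{\gamma\phi}g_T$, which is the equation of \cite{be2} up to a translation. In general $r^\phi$ depends nonlocally on the second derivatives of $\phi$ through \eqref{eq:w}.
\end{remark}

\section{Main result}\label{s:main}

Fix $\phi$ as in Theorem \ref{thm:fp}. On the canonical space with the measure $\P^\phi$, put $\tilde v=V$ and let $\cG$ be the filtration generated by $\tilde v$ and $Y$.

\begin{lemma}\label{lem:adm}
There is a $\cG$-progressively measurable $\theta^*$ such that $Z=Y-\int_0^\cdot\theta^*_tdt$ is a $(\P^\phi,\cG)$-Brownian motion. The strategy $X^*=\int_0^\cdot\theta^*_tdt$ is admissible for $H^\phi$.
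\end{lemma}

\begin{theorem}\label{thm:main}
Under Assumption \ref{assum}, $(H^\phi,X^*)$ is a regular equilibrium. Its risk neutral measure is $\Q^\phi$, and the profit of the market makers is \eqref{eq:w}. The expected utility of the informed trader given $\tilde v$ is $u_\gamma(J(\tilde v))$.
\end{theorem}

\begin{proof}
See Subsections \ref{ss:adm}, \ref{ss:mm} and \ref{ss:it}.
\end{proof}

The next result shows that (A1) cannot be extended to $\alpha>2\gamma$, and that for such $\alpha$ the exponent $2$ in (A2) cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $n=1$ and $U(x)=-e^{-\alpha x}$. Consider regular equilibria whose pricing rule is $H^\phi$ for some $\phi\in\cC$, with an arbitrary trading strategy.

(i) If $\alpha>2\gamma>0$, there is no such equilibrium for $\nu=c\sum_{j\ge1}e^{-4^j/j}\delta_{2^j}$, where $c$ is the normalizing constant. This law satisfies $\int e^{|v|^\beta}d\nu<\infty$ for all $\beta\in(0,2)$.

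(ii) If $\gamma=0$, $\nu$ is carried by $[0,\infty)$, and such an equilibrium exists, then $\nu((L,\infty))\le Ce^{-cL^{2/3}}$ for some $C,c>0$. In particular, there is none for a lognormal value.
\end{theorem}

\begin{remark}
Theorem \ref{thm:sharp} does not exclude irregular equilibria or pricing rules of another form. We also leave open uniqueness, heavy tails at $\alpha=2\gamma$, and the best exponent in (A3).
\end{remark}

\section{Properties of the Equilibrium and Examples}\label{s:ex}

\subsection{Properties of Equilibrium}
The order flow is a Brownian motion under the risk neutral measure, and in general it has a drift under the physical measure. Kyle's lambda is the symmetric nonnegative matrix $\Lambda_t$. Differentiating the equation for $E$ twice shows that its risk neutral drift is $-\gamma\Lambda_t^2$.

Formula \eqref{eq:w} splits the profit of the market makers into three terms. They pay the certainty equivalent $J(\tilde v)$ of the informed trader, they pay her a premium $\frac\gamma2\int|\tilde v-P_t|^2dt$ for the risk she bears, and they collect the trading costs $\int\tr\Lambda_tdt$ of the noise traders. The last term is the obstacle to existence, since it rewards paths that stay where the market is illiquid. By \eqref{eq:rev}, the premium keeps it under control for $\alpha<2\gamma$.

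For exponential $U$, an initial inventory $\beta\in\R^n$ of the market makers is easily included. Apply Theorem \ref{thm:main} to the normalization of $e^{-\alpha\beta\cdot v}\nu(dv)$, provided this law satisfies Assumption \ref{assum}, and multiply $\P^\phi$ by the normalization of $e^{\alpha\beta\cdot\tilde v}$. This restores the prior $\nu$ and leaves the conditional laws given $\tilde v$ unchanged. The marginal utility of $w+\beta\cdot\tilde v$ then defines the same measure $\Q^\phi$.

\subsection{Gaussian Example}
Let $U(x)=-e^{-\alpha x}$. Gaussian laws satisfy (A1) if $\alpha<2\gamma$ and (A3) if $\gamma=0$, but they may violate (A2). We check directly that they admit an equilibrium for all $\alpha,\gamma>0$. After a rotation the coordinates are independent and the problem factorizes, so let $n=1$ and let the variance be positive.

For $\tau>0$ put $\lambda_t=1/(\gamma(t+\tau))$, and take $\phi\in\cC$ quadratic with $\phi''=\lambda_T$. Then $\Lambda_t=\lambda_t$ and $P_T=P_0+\int_0^T\lambda_tdY_t$, and the linear part of $\phi$ can be chosen so that $P_0$ is the mean of $\nu$. It\^o's formula gives
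\[
w=\frac12\int_0^T\lambda_tdt-\frac12A(Y),\qquad A(h)=\lambda_Th_T^2+\gamma\int_0^T\lambda_t^2h_t^2dt,
\]
so $w$ is bounded above. By Hardy's inequality, $0\le A(h)\le\frac5\gamma\int_0^T\dot h_t^2dt$ when $h_0=0$. View $A$ as an operator acting on $\dot h\in L^2$. Under $\P^\phi$, $P_T$ is Gaussian with mean $P_0$ and variance
\[
\langle\lambda,(I+\alpha A)^{-1}\lambda\rangle\in\Big[\frac{\|\lambda\|^2}{1+5\alpha/\gamma},\ \|\lambda\|^2\Big],\qquad\|\lambda\|^2=\frac T{\gamma^2\tau(T+\tau)}.
\]
This variance is continuous in $\tau$ and takes all positive values. Hence the conclusion of Theorem \ref{thm:fp} holds for some $\tau$, and this is all that the proof of Theorem \ref{thm:main} uses.

\section{Proofs}\label{s:proofs}

We write $\Q$ for $\Q^\phi$. When $\gamma>0$, multiplying $\phi$, prices and profits by $\gamma$ and dividing $\alpha$ by $\gamma$ reduces the model to $\gamma=1$. We use this reduction where indicated.

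\subsection{Proofs of the results in Section \ref{s:prem}}

\begin{proof}[Proof of Lemma \ref{lem:prep}]
(i) The kernel $g_{T-t}(y-x)/g_T(y)$ and its derivatives in $(t,x)$ are bounded in $y$, locally uniformly on $(0,T)\times\R^n$. They are bounded in $L^2(g_T)$ locally uniformly on $[0,T)\times\R^n$. Since $\rho\in L^1$, this gives smoothness and the equation when $\gamma>0$. When $\gamma=0$, we have $\phi\in L^2(g_T)$ by the Gaussian Poincar\'e inequality, and $E$ is smooth up to $t=0$. Convexity follows from that of $\phi$ and, for $\gamma>0$, H\"older's inequality.

Inserting $\phi(y)\ge v\cdot y-\phi^*(v)$ in the definition of $E$ gives $D\le J$, and $D(0,0,v)=0$ gives $J\ge0$. The equality case and \eqref{eq:rho} follow from $\phi(x)+\phi^*(\nabla\phi(x))=x\cdot\nabla\phi(x)$. For $\gamma>0$,
\[
\phi(x)=\sup_v\Big\{v\cdot x-\frac{\gamma T}2|v|^2-J(v)\Big\}\le\frac{|x|^2}{2\gamma T},\qquad\text{so}\qquad e^{\gamma\phi(x)}\le e^{\gamma E(t,x)}\le(T/t)^{n/2}e^{|x|^2/2t}.
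\]
Continuity follows by dominated convergence. A convex function with these bounds has a gradient of linear growth.

(ii) Differentiating under the integral gives $P_t=\E^\Q[V|\cF^\chi_t]$ and the formula for $\Lambda_t$. Thus $P$ is a continuous square integrable martingale on $[0,T]$. The density process of $\Q$ is $e^{\gamma E(t,\chi_t)}$, so $Y$ is a Brownian motion by Girsanov's theorem. It\^o's formula and the differentiated equation give $dP=\Lambda\,dY$. By martingale convergence, $E(t,\chi_t)$ is continuous on $[0,T]$ and starts at $0$. Also, $\chi_T=Y_T+\gamma\int_0^TP_tdt$ is square integrable.

It remains to recover $\chi$ from $Y$. This is trivial for $\gamma=0$, so let $\gamma>0$. Given $\chi_t=x$, the law of $\chi_T$ has a density proportional to $\rho k$, where
\[
k(y)=\exp\Big(-\frac{T|x-ty/T|^2}{2t(T-t)}\Big),\qquad e^{-2|x|^2/t-|y|^2/T}\le k(y)\le1\quad\text{for }t\le T/2.
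\]
If $t$ is small and $|x|^2\le\frac t8\ln\frac1t$, the second moment of this law is therefore at most $Ct^{-1/4}$. Its mean is $x+\gamma(T-t)\nabla E$ and its covariance is $(T-t)I_n+\gamma(T-t)^2\nabla^2E$. Hence $|\nabla E|+|\nabla^2E|\le Ct^{-1/4}$ in this region.

Call a path $y$ tame if $|y_t|^2=o(t\ln\frac1t)$ as $t\to0$. For tame $y$, Picard iteration gives a unique tame solution near $0$ of
\begin{equation}\label{eq:ode}
x_t=y_t+\gamma\int_0^t\nabla E(s,x_s)ds.
\end{equation}
By (i), it extends uniquely to $[0,T)$. Put $H^\phi(t,y)=\nabla E(t,x_t)$ if $y$ is tame and $t>0$, and $H^\phi(t,y)=P_0$ otherwise. By the law of the iterated logarithm, $\chi$ and $Y$ are a.s.\ tame. So $\chi$ is the solution of \eqref{eq:ode} driven by $Y$.

(iii) It\^o's formula gives $dE(t,\chi_t)=P_t\cdot dY_t+\frac\gamma2|P_t|^2dt$, which implies \eqref{eq:D}. Integration by parts gives $w=-V\cdot Y_T+\int_0^TP\cdot dY+\int_0^T\tr\Lambda\,dt$. Now take $t=T$ and $v=V$ in \eqref{eq:D}.
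\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We take $\gamma=1$.

(i) By It\^o's formula and the equation for $E$,
\[
dD(T-r,\eta_{T-r},v)=\Big(\partial_tE+\tfrac12|v|^2-\tfrac12\Delta E-u_r\cdot v\Big)dr+u_r\cdot dB_r=-\Big(\Delta E+\tfrac12|u_r|^2\Big)dr+u_r\cdot dB_r.
\]
Integrating over $[0,T-s]$ gives \eqref{eq:rev}. The continuity and growth in Lemma \ref{lem:prep}(i) justify the limit at $r=0$.

Given $\chi_T=x$, the process $\chi$ has the law of a Brownian motion with drift $v$ conditioned to end at $x$. Thus $g_T(x-Tv)\E^\Q[\Psi|\chi_T=x]$ equals
\[
\int g_s(y-sv)\,g_{T-s}(x-y-(T-s)v)\,\E[\Psi(\text{bridge from }(s,y)\text{ to }(T,x))]\,dy.
\]
The second factor is the density of $\eta_s$, and given $\eta_s=y$ the path $\eta$ is this bridge. With \eqref{eq:rho} we obtain \eqref{eq:dis}. Finally, by \eqref{eq:rev}, $e^{2I_{s,T}(\eta,v)}$ is the stochastic exponential of $2\int u\cdot dB$. Its expectation is at most $1$, and \eqref{eq:two} follows since $J\ge0$.

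(ii) Put $u_t=v-\nabla E(t,z_t)$. Since $D\le J$ and $\Delta E\ge0$, we have $I_{0,s}(z,v)^-\le J(v)+\frac12\int_0^s|u_t|^2dt$. Write $z_t=ty/s+N_t$ with $N$ a centered bridge, so that $dz_t=(y/s-N_t/(s-t))dt+dB_t$. By It\^o's formula,
\[
dD(t,z_t,v)=u_t\cdot(dz_t-v\,dt)+\tfrac12|u_t|^2dt.
\]
As $\nabla E(t,\cdot)$ is monotone and $N_t$ is centered, $\E[-u_t\cdot N_t]\ge0$. Hence, for $0<\e<s'<s$,
\[
J(v)-\E[D(\e,z_\e,v)]\ge\E\int_\e^{s'}\Big(\tfrac12|u_t|^2+u_t\cdot\frac{y-sv}s\Big)dt\ge\frac14\E\int_\e^{s'}|u_t|^2dt-\frac{|y-sv|^2}s.
\]
On $[0,s/2]$ the law of $z$ has a bounded density with respect to $\W$, and $e^{E(\e,\chi_\e)}\to1$ in $L^1(\W)$ as $\e\to0$. Since $E\le e^E-1$, it follows that $\liminf_{\e\to0}\E[D(\e,z_\e,v)]\ge0$. Therefore $\frac12\E\int_0^s|u_t|^2dt\le2J(v)+2|y-sv|^2/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
All expectations are under $\Q$. For $L>0$ let $\tau=\inf\{t:|P_t|>L\}\wedge T$. Then $\E[\langle P\rangle_\tau-\langle P\rangle_{t\wedge\tau}|\cF^\chi_t]\le L^2$. The energy inequality for increasing processes \cite[Chapter VI]{dm} gives $\E[\langle P\rangle_\tau^k]\le k!L^{2k}$, so that
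\begin{equation}\label{eq:energy}
\E\exp\big(\langle P\rangle_\tau/2L^2\big)\le2.
\end{equation}
We also use $\int_0^s\tr\Lambda_tdt\le(ns\langle P\rangle_s)^{1/2}$.

(i) Take $\gamma=1$ and let $\Theta=\sup_t(|P_t|+|\chi_t|)$. By Doob's inequality, $\E[\Theta^p]\le C\E[G(V)]$. For $L\ge L_0:=2/\sqrt T$ put $s=L^{-2}$, and write $w=I_{0,s}+I_{s,T}$ with both terms evaluated at $(\chi,V)$. Integrating \eqref{eq:two} over $|x|\le L$ gives
\[
\E[e^{2I_{s,T}};\Theta\le L]\le CL^{2n}.
\]
On $\{\Theta\le L\}$, by \eqref{eq:D},
\[
I_{0,s}=-V\cdot Y_s+\int_0^sP\cdot dY+\int_0^s\tr\Lambda\,dt\le L|Y_s|+\int_0^{s\wedge\tau}P\cdot dY+\frac{(n\langle P\rangle_\tau)^{1/2}}L.
\]
Here $LY_s$ is standard Gaussian and the stochastic integral has quadratic variation at most $1$. With \eqref{eq:energy}, we get $\E[e^{\lambda I_{0,s}};\Theta\le L]\le C(\lambda,n)$ for every $\lambda>0$.

Let $\delta=(2-b)/4$, so that $b/2+\delta+\delta=1$. For $A\subset\{\Theta\le L\}$, H\"older's inequality yields $\E[e^{bw};A]\le CL^{nb}\Q(A)^\delta$. Apply this to $\{\Theta\le L_0\}$ and to $\{L/2<\Theta\le L\}$ for $L=2^jL_0$, $j\ge1$. The last event has probability at most $CL^{-p}\E[G(V)]$. The resulting series converges because $p\delta>nb$.

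(ii) By \eqref{eq:w}, $w\le\int_0^T\tr\Lambda\,dt$. On $A_L=\{L-1\le\sup_t|P_t|<L\}$ we thus have $bw\le\langle P\rangle_\tau/4L^2+b^2nTL^2$. Doob's inequality gives $\Q(A_L)\le e^{-c(L-1)^2}\E[G(V)]$ with $c=4b^2nT+1$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\E[e^{bw};A_L]\le\sqrt2\,e^{b^2nTL^2-c(L-1)^2/2}\,\E[G(V)]^{1/2}.
\]
This is summable over $L=1,2,\dots$.

(iii) Let $M_t=\E[|V|^2|\cF^\chi_t]$ and $c=2b\sqrt{nT}$. The covariance formula gives $\tr\Lambda_t\le(nM_t/(T-t))^{1/2}$, so $bw\le c\sup_tM_t^{1/2}$. The function $f(x)=\exp(\frac c2\sqrt{x+4/c^2})$ is convex and increasing on $[0,\infty)$. By Doob's inequality, $\E[e^{bw}]\le4\E[f(|V|^2)^2]\le4e^2\E[G(V)]$. For later use, Jensen's inequality for $f$ also gives
\begin{equation}\label{eq:L2}
c\,\E[|V|^2]^{1/2}\le2+\ln\E[G(V)].\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
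We assume $\gamma\in\{0,1\}$. Recall that a locally bounded sequence of convex functions has a locally uniformly convergent subsequence, along which the gradients converge almost everywhere \cite[Theorems 10.9 and 24.5]{rock}.

\emph{Step 1: stability.} Let $\phi_k\in\cC$ satisfy
\begin{equation}\label{eq:unif}
\sup_k\E^{\Q_k}\big[|V_k|^p+e^{bw_k}\big]<\infty\quad\text{for some }p>2,\ b>\alpha,
\end{equation}
where the index $k$ refers to $\phi_k$. We claim that, along a subsequence, $\phi_k$ converges locally uniformly to some $\phi\in\cC$ with $\E^\Q[e^{bw}]<\infty$, and $\P^{\phi_k}\to\P^\phi$ in total variation.

If $\gamma=1$, then $\phi_k\le|x|^2/2T$, and the densities $\rho_k$ are tight because $\chi_T=Y_T+\int_0^TP_tdt$. So the maximum of $\phi_k$ over some fixed ball is bounded below, and by convexity $(\phi_k)$ is locally bounded. Extract a limit $\phi$. Tightness gives $\int\rho=1$, so $\rho_k\to\rho$ in $L^1$. If $\gamma=0$, the Poincar\'e inequality bounds $\phi_k$ in $L^2(g_T)$, and hence locally uniformly by convexity. Extract a limit $\phi$. Since $p>2$, $\nabla\phi_k\to\nabla\phi$ in $L^2(g_T)$, and then $\phi_k\to\phi$ in $L^2(g_T)$ by the Poincar\'e inequality.

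In both cases $\phi\in\cC$ by Fatou's lemma, and $\Q_k\to\Q$ in total variation. By the kernel bounds in the proof of Lemma \ref{lem:prep}, $E_k\to E$ together with all derivatives, locally uniformly on $(0,T)\times\R^n$. In \eqref{eq:w}, the term $J_k(V_k)=D_k(T,\chi_T,V_k)$ and the integrals over $[\e,T-\e]$ therefore converge a.s. Since $\E^{\Q_k}\langle P^k\rangle_T\le\E^{\Q_k}|V_k|^2$, the remaining integrals have $L^1(\Q_k)$ norm at most $C\sqrt\e$, uniformly in $k$. Thus $w_k\to w$ in $\W$-probability, and $\E^\Q[e^{bw}]<\infty$ by Fatou's lemma. By \eqref{eq:F}, $F(w_k)$ is bounded in $L^{b/\alpha}(\Q_k)$. Hence the variables $e^{\gamma\phi_k(\chi_T)}F(w_k)$ are uniformly integrable under $\W$ and converge in $L^1(\W)$. This proves the claim.

\emph{Step 2: bounded support.} Let $\nu$ be carried by the ball of radius $L$. The set $\mathcal S$ of convex $L$-Lipschitz functions vanishing at $0$ is convex and compact for locally uniform convergence. For $\psi\in\mathcal S$, a unique $\phi\in\cC$ differs from $\psi$ by a constant. By Proposition \ref{prop:up}(ii), the bound \eqref{eq:unif} holds uniformly over these $\phi$.

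The Brenier--McCann theorem \cite{bre,mc} states that an absolutely continuous probability measure is pushed to any given probability measure by an a.e.\ unique gradient of a convex function. Since $r^\phi>0$, there is therefore a unique $\cM(\psi)\in\mathcal S$ whose gradient pushes $r^\phi dx$ to $\nu$. If $\psi_k\to\psi$, Step 1 gives $r^{\phi_k}\to r^\phi$ in $L^1$. So the gradient of any limit point of $\cM(\psi_k)$ pushes $r^\phi dx$ to $\nu$, and this limit point is $\cM(\psi)$. Hence $\cM$ is continuous. The Schauder--Tychonoff theorem gives a Lipschitz solution of \eqref{eq:fp}.

\emph{Step 3: a priori estimate.} Under (A1), choose $b\in(\alpha,2)$ and $p$ as in Proposition \ref{prop:up}(i) with $2(1+4\alpha)(p+n+1)\le m$. Under (A2) or (A3), take $b=2\alpha$. Let $G$ be the function in part (i), (ii) or (iii) of that proposition, respectively. Let $\phi$ be a Lipschitz solution of \eqref{eq:fp} for some prior $\nu'$, and put $S=\E^\Q[G(V)]\in[1,\infty)$. By \eqref{eq:F} and Proposition \ref{prop:up},
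\begin{equation}\label{eq:K}
K\le CS.
\end{equation}
We show that $S$ is bounded in terms of the integral in Assumption \ref{assum}, computed for $\nu'$. Below, $v$ stands for $\nabla\phi(x)$.

Let $\gamma=1$. By Jensen's inequality, \eqref{eq:F}, \eqref{eq:bridge} with $s=T$, and \eqref{eq:rho},
\[
Kr^\phi(x)=\rho(x)\E^\Q[F(w)|\chi_T=x]\ge\rho(x)\,e^{-4\alpha(J(v)+|x-Tv|^2/2T)}=c\,\rho(x)^{1+4\alpha}.
\]
With $\kappa=1/(2+8\alpha)$, this reads $\rho^{1/2}\le C(Kr^\phi)^\kappa$. Also, \eqref{eq:rho} and $1+|x|\le C(1+|v|)(1+|x-Tv|)$ give
\[
\rho(x)^{1/2}\le Ce^{-|x-Tv|^2/4T}\le C(1+|v|)^{n+1}(1+|x|)^{-n-1}.
\]
Multiply these two bounds and apply H\"older's inequality and \eqref{eq:fp}:
\[
S=\int G(v)\rho(x)\,dx\le CK^\kappa\Big(\int\big[G(v)(1+|v|)^{n+1}\big]^{1/\kappa}d\nu'\Big)^\kappa.
\]
The last integral is controlled by (A1), or by (A2) with $c_0$ large enough. By \eqref{eq:K}, $S\le CS^\kappa$, so $S\le C$.

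Let $\gamma=0$, and write $G(v)=e^{c|v|}$. Since $w\ge-J(V)$, we have $g_T(x)\le Kr^\phi(x)e^{\alpha J(v)}$. By convexity and $\E^\Q[\phi(\chi_T)]=0$,
\[
J(v)=v\cdot x-\phi(x)\le v\cdot x+\E^\Q[V\cdot(\chi_T-x)]\le|v||x|+\E^\Q[|V|^2]^{1/2}(\sqrt{nT}+|x|).
\]
In $S=\int e^{c|v|}g_T(x)dx$, the set $\{c|v|\le\frac12\ln S\}$ contributes at most $S^{1/2}$, and the set $\{c|v|\le|x|^2/4T\}$ at most $2^{n/2}$. Let $A$ be the complement of their union. On $A$ we have $|x|\le(4cT|v|)^{1/2}$, and \eqref{eq:L2} gives $\E^\Q[|V|^2]^{1/2}\le2/c+2|v|$. Thus $J(v)\le C_1(1+|v|^{3/2})$ on $A$, with $C_1=C_1(n,T,\alpha)$, and
\[
\Big(\int_Ae^{c|v|}g_Tdx\Big)^2\le\int_Ae^{2c|v|}g_Tdx\le K\int e^{2c|v|+\alpha C_1(1+|v|^{3/2})}d\nu'.
\]
With $c_0=\alpha C_1+1$, (A3) and \eqref{eq:K} yield $S\le C(1+S^{1/2})$, so $S\le C$.

\emph{Step 4: conclusion.} Let $\nu_k$ be $\nu$ conditioned on the ball of radius $k$, and let $\phi_k$ be given by Step 2. Step 3 bounds $\E^{\Q_k}[G(V_k)]$ uniformly for large $k$, and Proposition \ref{prop:up} then gives \eqref{eq:unif}. Let $\phi$ be the limit from Step 1. Since $\P^{\phi_k}\to\P^\phi$ in total variation and $V_k\to V$ a.s., the law of $V$ under $\P^\phi$ is $\lim\nu_k=\nu$. Finally, $\E^\Q[G(V)]<\infty$ by Fatou's lemma.
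\end{proof}

\subsection{Admissibility of the candidate strategy}\label{ss:adm}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
Under $\Q$, in the filtration generated by $\chi_T$ and $\chi$, the process $Y$ is a Brownian motion plus the drift $(\chi_T-\chi_t)/(T-t)-\gamma P_t$. The $L^2(\Q)$ norm of this drift is at most $C(T-t)^{-1/2}$. Let $\theta^0$ be its optional projection on the smaller filtration $\cG$. Then $Y-\int\theta^0dt$ is a $(\Q,\cG)$-Brownian motion, $\int_0^T|\theta^0|dt<\infty$, and $\int_0^t|\theta^0|^2ds<\infty$ for $t<T$.

The measure $\P^\phi$ is equivalent to $\Q$. By Girsanov's theorem and the Kunita--Watanabe inequality, passing to $\P^\phi$ adds a $\cG$-progressive drift $\vartheta$ with $\int_0^T|\vartheta|^2dt<\infty$. Put $\theta^*=\theta^0+\vartheta$. By \eqref{eq:fp}, $\tilde v$ has law $\nu$, and $P$ is continuous on $[0,T]$. So only \eqref{eq:adm} remains to be checked. We use $d\P^\phi/d\Q\in L^{b/\alpha}(\Q)$. If $\gamma=0$, then $\sup_t|P_t|$ has all moments under $\Q$, and \eqref{eq:adm} follows from H\"older's inequality.

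Let $\gamma>0$ and $A=\{|\tilde v|\le L\}\in\cG_0$. By \eqref{eq:rho}, $\rho(x)\le C_Le^{-|x|^2/4T}$ where $|\nabla\phi(x)|\le L$. Under $\Q$, $\chi_t-t\chi_T/T$ is a Brownian bridge independent of $\chi_T$. Hence $1_A\exp(\e\sup_t|\chi_t|^2)$ is $\Q$-integrable for small $\e$. By H\"older's inequality, it is $\P^\phi$-integrable for a smaller $\e$.

Fix $s>0$. On $A$ we have $|\tilde v-P_t|\le C(1+|\chi_t|)$ for $t\ge s$. So Novikov's condition for $\gamma1_A(\tilde v-P)$ holds on each interval of a fine enough partition of $[s,T]$, and $\E[1_A\cE_T]=\E[1_A\cE_s]$ under $\P^\phi$. As $s\to0$ we have $\cE_s\to1$, and Fatou's lemma gives $\E[1_A\cE_T]\ge\P^\phi(A)$. Letting $L\to\infty$ yields $\E[\cE_T]\ge1$. Equality holds because $\cE$ is a supermartingale.
\end{proof}

\subsection{Market makers' problem}\label{ss:mm}
By construction $P_t=H^\phi(t,Y)$ and $P_T=\tilde v$. Also $U'(w)\,d\P^\phi=K^{-1}U'(0)\,d\Q^\phi$, so $U'(w)$ is integrable and the measure in Definition \ref{def:eq} is $\Q^\phi$. By Lemma \ref{lem:prep}(ii), $P$ is a square integrable $(\Q^\phi,\cF^Y)$-martingale. The process $\int Y\cdot dP$ is a martingale because $\E^{\Q^\phi}[\sup_t|Y_t|\,\langle P\rangle_T^{1/2}]<\infty$. Finally, with $\delta=b/\alpha-1$, the $\P^\phi$-expectation of $U'(w)^{-\delta}$ is a constant times $\E^{\Q^\phi}[F(w)^{b/\alpha}]$, which is finite. So the pricing rule is rational and the regularity condition holds.

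\subsection{Informed trader's problem}\label{ss:it}
Let $X$ be admissible for $H^\phi$. For $t<T$ we have $\int_0^t|\theta_s|^2ds<\infty$, so the law of $Y$ on $[0,t]$ is absolutely continuous with respect to $\W$ \cite[Theorem 7.4]{ls}. Hence $Y$ is tame, the solution $\chi$ of \eqref{eq:ode} driven by $Y$ is defined, and $E(t,\chi_t)\to0$ as $t\to0$. It\^o's formula then gives \eqref{eq:D} with $v=\tilde v$ for $t<T$. Since $\theta\,dt=dY-dZ$,
\[
\int_0^t(\tilde v-P_s)\cdot\theta_sds=D(t,\chi_t,\tilde v)+\frac\gamma2\int_0^t|\tilde v-P_s|^2ds-\int_0^t(\tilde v-P_s)\cdot dZ_s.
\]
Using $D\le J$ and letting $t\to T$,
\begin{equation}\label{eq:W}
W(X)\le J(\tilde v)+\frac\gamma2\int_0^T|\tilde v-P_t|^2dt-\int_0^T(\tilde v-P_t)\cdot dZ_t.
\end{equation}
Here $J(\tilde v)<\infty$ a.s.\ by \eqref{eq:fp}. For $X^*$, equality holds in \eqref{eq:W}, because $D(t,\chi_t,\tilde v)\to D(T,\chi_T,V)=J(V)$.

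If $\gamma>0$, then \eqref{eq:W} reads $-e^{-\gamma W(X)}\le-e^{-\gamma J(\tilde v)}\cE_T$, and $\E[\cE_T|\tilde v]=1$ by \eqref{eq:adm}. If $\gamma=0$, the stochastic integral in \eqref{eq:W} has conditional mean zero. In both cases $\E[u_\gamma(W(X))|\tilde v]\le u_\gamma(J(\tilde v))$, with equality for $X^*$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Sharpness of the assumptions}\label{ss:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider a regular equilibrium with pricing rule $H^\phi$. We may assume that $\nu$ is not a point mass, so that $\phi$ is not affine. As in Subsection \ref{ss:it}, $P_t=\partial_xE(t,\chi_t)$, and $dP=\Lambda\,dY$ on $(0,T)$. The covariance formula shows that $\Lambda>0$. Under the risk neutral measure $P$ is a martingale, so $Y$ is a local martingale, and hence a Brownian motion. Thus $\chi$ has risk neutral law $\Q^\phi$ and physical law $\P^\phi$. It follows that \eqref{eq:fp} holds, and by regularity $\E^\Q[e^{bw}]<\infty$ for some $b>\alpha$. By H\"older's inequality,
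\begin{equation}\label{eq:hol}
\nu(A)\le C\,\Q(V\in A)^{1-\alpha/b}\quad\text{for all Borel sets }A.
\end{equation}

(i) Take $\gamma=1$, so that $\alpha>2$. We show that $K=\E^\Q[e^{\alpha w}]=\infty$, a contradiction. Put $v_j=2^j$ and $J_j=J(v_j)$. By \eqref{eq:fp}, $\phi$ is piecewise affine with slopes $v_j$, and
\[
\phi(x)=\max_j\{v_jx-Tv_j^2/2-J_j\}.
\]
By \eqref{eq:rho}, $\Q(V=v_j)\le e^{-J_j}$. So \eqref{eq:hol} gives $0\le J_j=o(v_j^2)$.

Fix $s\in(0,T/4]$ and $\e=s/8$. Let $v=v_k$, with all asymptotics taken as $k\to\infty$. The slope $v$ is attained on an interval with endpoints $3Tv/4+o(v)$ and $x_k=3Tv/2+o(v)$. For $t\in[s,T)$ and all $j$,
\[
v_jy-tv_j^2/2-J_j\le E(t,y)\le\ln\sum_ie^{v_iy-tv_i^2/2}.
\]
At $y_t=3tv/2$, the exponents in the sum are at most $tv^2$ for $i\le k+1$, and at most $-tv_i^2/8$ for $i\ge k+2$. Thus $E(t,y_t)\le tv^2+o(v^2)$. The lower bounds with $j=k+1$ and $j=k$ give
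\[
E(t,y_t+\e v)\ge(t+2\e)v^2-o(v^2),\qquad E(t,y_t-\e v)\ge(t-\e)v^2-o(v^2).
\]
By convexity, uniformly in $t\in[s,T)$,
\begin{equation}\label{eq:shock}
\partial_xE(t,y)\ge2v-o(v)\ \text{ for }y\ge y_t+\e v,\qquad\partial_xE(t,y)\le v+o(v)\ \text{ for }y\le y_t-\e v.
\end{equation}

Let $x\in(x_k-1,x_k)$, and let $\eta$ and $u$ be as in Lemma \ref{lem:key}(i). Conditioning on $\chi_s$ and using \eqref{eq:dis},
\[
\rho(x)\E^\Q[e^{\alpha w}|\chi_T=x]=e^{-J_k}\E\big[e^{\alpha I_{s,T}(\eta,v)}\Pi(\eta_s)\big],\qquad\Pi(y)=g_s(y-sv)\E\big[e^{\alpha I_{0,s}(z,v)}\big],
\]
where $z$ is a bridge from $(0,0)$ to $(s,y)$. By Jensen's inequality and \eqref{eq:bridge},
\begin{equation}\label{eq:Pi}
\Pi(y)\ge\exp\big(-(2\alpha+\tfrac12)sv^2-o(v^2)\big)\quad\text{if }|y-sv|\le sv.
\end{equation}
Since $u$ has linear growth in $B$, the stochastic exponential of $\alpha\int u\,dB$ is a martingale on $[0,T-s]$ \cite[Corollary 3.5.16]{ks}. It defines a measure $\tilde\P$ under which $\tilde B=B-\alpha\int u\,dr$ is a Brownian motion. By \eqref{eq:rev},
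\begin{equation}\label{eq:tilt}
\E\big[e^{\alpha I_{s,T}(\eta,v)}\Pi(\eta_s)\big]=\tilde\E\Big[\exp\Big(\big(\tfrac{\alpha^2}2-\alpha\big)\int_0^{T-s}u_r^2dr\Big)\Pi(\eta_s)\Big].
\end{equation}

The process $\zeta_r=\eta_{T-r}-y_{T-r}$ satisfies $\zeta_0=o(v)$ and $d\zeta_r=(v/2+\alpha u_r)dr+d\tilde B_r$. By \eqref{eq:shock}, for large $k$ its drift is negative when $\zeta_r\ge\e v$ and positive when $\zeta_r\le-\e v$. So on the event $\{\sup_r|\tilde B_r|\le\e v/2\}$, whose probability tends to one, we have $\sup_r|\zeta_r|\le2\e v$. On this event, $|\eta_s-sv|=|\zeta_{T-s}+sv/2|\le sv$ and
\[
\alpha\Big|\int_0^{T-s}u_rdr\Big|\ge\frac{(T-s)v}2-4\e v\ge\frac{Tv}4.
\]
Combining the Cauchy--Schwarz inequality with \eqref{eq:Pi} and \eqref{eq:tilt}, and integrating in $x$, we get
\[
K\ge\exp\Big(\Big[\Big(\frac12-\frac1\alpha\Big)\frac T{16}-\Big(2\alpha+\frac12\Big)s\Big]v^2-o(v^2)\Big).
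\]
Since $\alpha>2$, the bracket is positive for small $s$. Letting $k\to\infty$ gives $K=\infty$.

(ii) For $y>0$, let $h$ be affine on $[0,T/2]$ and on $[T/2,T]$, with $h_0=h_T=0$ and $h_{T/2}=y$. Shifting $\chi$ by $h$ does not change $V$, and $\E^\Q[J(V)]=\E^\Q[V\chi_T]<\infty$. Moreover $\E^\Q[\partial_x^2E(t,\chi_t+h_t)]=\partial_x^2E(0,h_t)$. By the Cameron--Martin formula, Jensen's inequality and \eqref{eq:w},
\[
\ln K\ge-C+\alpha\int_0^T\partial_x^2E(0,h_t)dt-\frac12\int_0^T\dot h_t^2dt=-C+\frac{\alpha T}y\big(\partial_xE(0,y)-\partial_xE(0,0)\big)-\frac{2y^2}T.
\]
Hence $\partial_xE(0,y)\le C(1+y^3)$. Since $\phi'$ is nonnegative and nondecreasing, $\phi'(y)\le2\partial_xE(0,y)$. Thus $\Q(V>L)\le Ce^{-cL^{2/3}}$, and \eqref{eq:hol} completes the proof.
\end{proof}

\end{document}
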